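\documentclass[final,3p,times,leqno]{elsarticle}
\usepackage[T5]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corl}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\F}{\mathbb F_2}
\newcommand{\A}{\mathscr A}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}
\begin{frontmatter}
\title{\bf An explicit invariant and a hand proof of the counterexample to
Singer's conjecture for the sixth algebraic transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singer conjectured that his algebraic transfer is injective. Ph\'uc disproved
this in rank $6$ and degree $36$ by machine linear algebra on a space of
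dimension $749{,}398$. We prove the same counterexample by hand. A comultiplication
of exterior powers gives a $GL(6,\F)$-invariant class, and the filtration by
binary digits shows that it is not hit. A short formula gives an independent
class whose transfer is the generator $t$ of $\Ext_{\A}^{6,42}(\F,\F)$; this also
proves a detection conjecture of Ph\'uc. The source of the transfer therefore has
dimension at least two. We do not reprove Ph\'uc's matching upper bound, which
the counterexample does not need.
\end{abstract}

\begin{keyword}
Steenrod algebra; Peterson hit problem; Singer algebraic transfer; polynomial
representations; May spectral sequence
\MSC[2020] 55S10, 55T15, 20C20
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{s1}

The cohomology of the mod-$2$ Steenrod algebra $\A$ is the input to the Adams
spectral sequence for the sphere. One way to study it is to compare it with the
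action of $\A$ on polynomials. Put $V_q=(\mathbb Z/2)^q$,
$GL(q)=GL(q,\F)$, and
\[
P_q=H^*(BV_q;\F)=\F[x_1,\ldots,x_q],\qquad QP_q=\F\otimes_{\A}P_q .
\]
A polynomial is \emph{hit} if it vanishes in $QP_q$. Peterson's hit problem asks
for a basis of this quotient; see Wood \cite{Wood}, Kameko \cite{Kameko}, and
Walker and Wood \cite{WW}. The dual of $QP_q$ is the space
$\mathcal P_{\A}H_*(BV_q)$ of \emph{primitives}, the homology classes killed by
all positive Steenrod squares. Singer \cite{Singer} constructed maps
\[
Tr_q:(\F\otimes_{GL(q)}\mathcal P_{\A}H_*(BV_q))_d\longrightarrow
\Ext_{\A}^{q,q+d}(\F,\F)
\]
and showed that together they respect products. They are bijective for $q\le2$
by \cite{Singer} and for $q=3$ by Boardman \cite{Boardman}. Singer made the
following prediction.

\begin{conj}\label{singer}
Every $Tr_q$ is injective.
\end{conj}

Sum \cite{Sum2} proposed a counterexample in rank five, which Ph\'uc disputes
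\cite{Phuc}. Ph\'uc disproved the conjecture in rank six, first in degree $36$
\cite{Phuc} and then in degree $40$ \cite{Phuc40}. Both proofs compute the hit
quotient and its invariants by machine. We treat degree $36$ without computing
that quotient.

\begin{thm}\label{main}
The space $(\F\otimes_{GL(6)}\mathcal P_{\A}H_*(BV_6))_{36}$ has dimension at
least $2$.
\end{thm}

The target $\Ext_{\A}^{6,42}(\F,\F)$ has just one nonzero element, called $t$
\cite{Tangora,BR}. This gives the counterexample.

\begin{corl}\label{false}
The transfer $Tr_6$ has nonzero kernel in degree $36$. Thus
Conjecture~\ref{singer} fails in bidegree $(6,42)$.
\end{corl}

Theorem~\ref{main} rests on two explicit classes. Define
\[
\theta(x,y)=x^{15}y+xy^{15}+x^3y^{13},\qquad
X_{ij}=\prod_{k\ne i,j}x_k,\qquad
\eta=\sum_{1\le i<j\le6}X_{ij}\,\theta(x_i,x_j)^2 .
\]

\begin{thm}\label{explicit}
\begin{enumerate}
\item[(a)] The class $[\eta]\in(QP_6)_{36}$ is $GL(6)$-invariant and nonzero.
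\item[(b)] The class $p$ of \eqref{pdef} is primitive,
$\langle p,\eta\rangle=0$, and $Tr_6[p]=t$.
\end{enumerate}
\end{thm}

Indeed, by (a), evaluation on $\eta$ is a nonzero functional on the source of
the transfer. By (b), its kernel contains the nonzero class $[p]$. Hence
Theorem~\ref{main} follows. Part (b) also proves \cite[Conjecture 1.7]{Phuc}.

\begin{rem}
Theorem 1.2 of \cite{Phuc} says that the dimension is exactly $2$. We prove only
the lower bound; the upper bound still depends on Ph\'uc's computation. No result
of \cite{Phuc} is used below, although $\eta$ was suggested by simplifying the
polynomial $\zeta_1$ found there. Summing homology classes over the points of
$V_q$ is in the spirit of Crabb and Hubbuck \cite{CH}. The use of the May
spectral sequence to evaluate the transfer, and the detection of the class $n$
in rank five, are due to Ch\ohorn n and H\`a \cite{ChonHa}. Our passage from $n$
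to $t$ is modelled on the classical relation $\langle h_1,h_2,h_1\rangle=h_2^2$.
\end{rem}

Section~\ref{s2} sets up notation and lists the results we quote.
Section~\ref{s3} proves that $[\eta]$ is invariant and is not hit within the
span of monomials having at most twelve binary digits. Section~\ref{s4} shows
that monomials with more digits cannot change this. Section~\ref{s5} constructs
$p$. The elementary checks for one functional are collected in \ref{app}.

\section{Preliminaries on dual squares, binary digits, and group actions}\label{s2}

This section introduces the filtration that organizes the proof. Throughout,
$G=GL(6)$, $V=(P_6)_1$, and $\Lambda^k=\Lambda^kV$. The number of ones in the
binary expansion of $e$ is $\alpha(e)$.

The homology of $BV_q$ is the divided power algebra on $a_1,\ldots,a_q$, with
basis dual to the monomials. The algebra $\A$ acts on the right by
$\langle p\,Sq^r,f\rangle=\langle p,Sq^rf\rangle$, so that
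\begin{equation}\label{dual}
a^{(e)}Sq^r=\tbinom{e-r}{r}a^{(e-r)} .
\end{equation}
In particular, a \emph{spike}, meaning a monomial with all exponents of the form
$2^j-1$, occurs in no hit polynomial. We write $Sq=\sum_{r\ge0}Sq^r$.

Let $F_m\subset P_6$ be spanned by the monomials $x_1^{e_1}\cdots x_6^{e_6}$
with $\sum\alpha(e_i)\le m$. Equivalently, it is spanned by the products of at
most $m$ factors $\ell^{2^j}$ with $\ell\in V$. It is therefore stable under
$\A$ and $G$, and
\[
F_m/F_{m-1}\cong\Lambda^m(V\otimes U),\qquad
U=\langle x,x^2,x^4,\ldots\rangle\subset P_1 .
\]
The algebraic group $GL_6$ acts on this layer, commuting with $\A$. The weight
space of $\lambda$ is $\bigotimes_i\Lambda^{\lambda_i}U$. Here $\Lambda^kU$ has
basis $x^e$ with $\alpha(e)=k$, and squares are computed in $P_1$, deleting terms
with fewer digits. We put
$Y=\Lambda^2U=\langle x^3,x^5,x^6,x^9,x^{10},x^{12},x^{17},\ldots\rangle$.

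Besides Singer's basic properties of the transfer, we quote four results.
\begin{enumerate}
\item[(W)] A monomial of degree $d$ with exactly $k$ odd exponents is hit if
$\alpha(d+k)>k$ \cite{Wood}. In degree $36$ this applies to $k=0,2$.
\item[(K)] $\dim(QP_3)_{16}=14$ \cite{Kameko,Boardman}.
\item[(S)] Let $L(\lambda)$ be the simple polynomial $GL_6$-module with highest
weight $\lambda$, over $\overline{\mathbb F}_2$. If the columns of $\lambda$ of
length less than $6$ have distinct lengths, then $L(\lambda)$ remains simple on
$G$. It is then trivial only if all columns have length $6$ \cite{Steinberg}.
\item[(E)] The group $\Ext_{\A}^{6,42}$ has basis $t$, the group
$\Ext_{\A}^{5,36}$ has basis $n,\,h_0^4h_5$, and $h_2^2n\ne0$. In the May spectral
sequence, $n$ is detected by
$h_2b_{30}h_1(1)=h_{12}h_{30}^2(h_{21}h_{22}+h_{12}h_{31})$
\cite{Tangora,Isaksen,BR}.
\end{enumerate}

\section{The invariant and an auxiliary functional}\label{s3}

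We first explain why $[\eta]$ is invariant. We then construct a functional that
detects it in $\F\otimes_{\A}F_{12}$.

\begin{lem}\label{theta}
The rule $\ell\wedge\ell'\mapsto[\theta(\ell,\ell')]$ defines a $G$-linear map
$\Lambda^2\to(QP_6)_{16}$.
\end{lem}

\begin{proof}
For $f\in(P_3)_{16}$, consider the values of $df$ at the seven nonzero points of
$\F^3$. At $(1,0,0)$, its components are $0$ and the coefficients of the spikes
$x_1^{15}x_2$ and $x_1^{15}x_3$. By $GL(3)$-symmetry, all seven values vanish
when $f$ is hit.

The function $g=x_1^5(x_1+x_2)(x_1+x_3)$ is the indicator of $(1,0,0)$. The
polynomials $x_1x_2g^2$, $x_1x_3g^2$ and their translates show that this
evaluation map has rank $14$. By (K), $f$ is hit exactly when $df$ vanishes on
$\F^3$. On $\F$-points we have $d\theta(x,y)=y\,dx+x\,dy$, which is bilinear and
alternating. So $\theta$ is bilinear and alternating modulo hit elements.
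\end{proof}

Let $Z\subset(P_6)_{36}$ be spanned by the monomials with at most two odd
exponents, together with all $X_{ij}f^2$ where $f$ is hit.

\begin{prop}\label{inv}
Every element of $Z$ is hit, and $g\eta+\eta\in Z$ for all $g\in G$.
\end{prop}

\begin{proof}
Modulo monomials with at most two odd exponents,
$X_{ij}(Sq^rf)^2\equiv Sq^{2r}(X_{ij}f^2)$. So (W) gives the first assertion.
Modulo the same monomials, $\ell_1\ell_2\ell_3\ell_4f^2$ is multilinear and
alternating in the linear forms $\ell_i$. Comultiplication and Lemma~\ref{theta}
now give $G$-linear maps
\[
\Lambda^6\longrightarrow\Lambda^4\otimes\Lambda^2\longrightarrow
\Lambda^4\otimes(QP_6)_{16}\longrightarrow(P_6)_{36}/Z .
\]
The composite takes $x_1\wedge\cdots\wedge x_6$ to $\eta$, and $G$ acts
trivially on $\Lambda^6$.
\end{proof}

Note that $\eta\in F_9$, and hence $g\eta\in F_9$ for every $g\in G$.

\begin{prop}\label{functional}
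Some functional on $(\F\otimes_{\A}F_{12})_{36}$ takes the value $1$ on $g\eta$
for every $g\in G$.
\end{prop}

\begin{proof}
\emph{A sum over points.} Put
\[
\pi=a_2\cdots a_6,\qquad
\psi=\sum_{j=2}^6a_j^{(2)}\prod_{k\ne1,j}a_k,\qquad \phi=a_1^{(30)}\psi .
\]
Thus $\phi$ adds the coefficients of the five monomials $X_{1j}(x_1^{15}x_j)^2$.
Since $x_1^{15}x_j$ is a spike, $\phi$ vanishes on $Z$. Also
$\langle\phi,\eta\rangle=5=1$, so $\langle\phi,g\eta\rangle=1$ for all $g$.

Let $\sigma_d=\sum_w w^{(d)}$, summed over the $63$ nonzero $w\in H_1(BV_6)$.
This class is $G$-invariant. It is the sum of the degree-$d$ basis elements in
which all six exponents are positive. In particular, $\sigma_6=a_1\pi$ and
$\sigma_7=a_1\psi+a_1^{(2)}\pi$. By \eqref{dual},
\[
\phi\,Sq=\bigl(a_1^{(30)}+a_1^{(29)}+a_1^{(27)}+a_1^{(23)}+a_1^{(15)}\bigr)
(\psi+\pi).
\]
It follows that $\phi\,Sq^1=\sigma_7a_1^{(28)}$, and that
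$\phi\,Sq^r=\sigma_6a_1^{(30-r)}$ for $r=2,4,8,16$.

Choose $g_w\in G$ with $g_wa_1=w$, and set $\Phi=\sum_wg_w\phi$. Then
$\langle\Phi,g\eta\rangle=63=1$, and
\[
\Phi\,Sq^1=\sigma_7\sigma_{28},\qquad
\Phi\,Sq^r=\sigma_6\sigma_{30-r}\quad(r=2,4,8,16).
\]
Multiplying out, $\Phi\,Sq^r$ equals $1$ on a monomial of degree $36-r$ precisely
when
\begin{equation}\label{error}
\begin{gathered}
\text{all exponents are at least $3$, and all are odd,}\\
\text{except that for $r=1$ one of them is congruent to $2$ modulo $4$.}
\end{gathered}
\end{equation}
Each such exponent has at least two digits. On $F_{12}$, these functionals
therefore factor through the $\A$-linear projection $F_{12}\to Y^{\otimes6}$.

\emph{The correction.} Denote a monomial of $Y^{\otimes6}$ by the list of its
exponents other than $3$, with subscripts giving positions when they matter.
For four distinct positions $i,j,k,l$, let $\gamma_{ij}$ be $1$ if the least of
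the four lies in $\{i,j\}$, and $0$ otherwise. Put
\[
\beta(i,j,k,l)=\gamma_{jk}+\text{the number of inversions of }(i,j,k,l)
\pmod 2 .
\]
Define a functional $\rho$ in degree $36$ by
\begin{align*}
\rho(5_i6_j9_k10_l)&=\beta(i,j,k,l),\\
\rho(5_i5_j10_k10_l)=\rho(9_i9_j6_k6_l)&=\gamma_{ij},\\
\rho(6_j9_k12_l)=\rho(5_j10_k12_l)&=\textstyle\sum_i\beta(i,j,k,l),\\
\rho(12_k12_l)&=s_{kl}:=\textstyle\sum_{\{i,j\}}\gamma_{ij},\\
\rho(6,18)=\rho(5,5,5,6,12)=\rho(5,5,5,5,6,10)&=1,
\end{align*}
and by zero on all other monomials. The sums run over the unused positions.
In \ref{app} we check that $\rho\,Sq^r$ is also given by \eqref{error}, for
$r=1,2,4,8,16$.

Pull $\rho$ back to $F_{12}$. Then $\Phi+\rho$ is killed by these five squares,
and by $Sq^{32}$ because of instability. It therefore descends to
$\F\otimes_{\A}F_{12}$. Since $\rho$ vanishes on $F_9$, the value on $g\eta$ is
still $1$.
\end{proof}

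\section{Proof that the invariant is not hit}\label{s4}

It remains to control the relations contributed by higher layers. Call a
$G$-module \emph{negligible} if it has no trivial composition factor.

\begin{prop}\label{tor}
The $G$-module $\Tor_1^{\A}(\F,P_6/F_{12})_{36}$ is negligible.
\end{prop}

\begin{proof}
By half-exactness, it suffices to treat
$T=\Tor_1^{\A}(\F,\Lambda^m(V\otimes U))_{36}$ for each $m\ge13$. After extension
of scalars this is a polynomial representation of $GL_6$.

\emph{Reduction to one weight.} We first note that the modules
\begin{equation}\label{small}
\Lambda^a\otimes\Lambda^b\ \ (1\le a\le5,\ 0\le b\le5,\ a+b\ne6),\qquad
\Lambda^5\otimes\Lambda^b\otimes\Lambda^1\ \ (b=2,3)
\end{equation}
are negligible. For the first kind, the highest weight of a composition factor
has at most two columns, of total length $a+b$. For the second, the column
lengths are $(5,b,1)$, $(5,b+1)$, $(6,b-1,1)$ or $(6,b)$. On $G$, each such
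factor is nontrivial and simple. This follows from (S), or from the fact that a
Frobenius twist does not change a $G$-module.

Let $L(\lambda)$ be a composition factor of $T$, with column lengths
$6\ge c_1\ge c_2\ge\cdots$. The module $\bigotimes\Lambda^{\lambda_i}U$ begins in
degree $\sum(2^{\lambda_i}-1)=\sum2^{j-1}c_j$. Hence
\begin{equation}\label{bounds}
\textstyle\sum c_j\ge13,\qquad \sum2^{j-1}c_j\le35 .
\end{equation}
These inequalities force $c_5=0$ and $c_4\le1$, and not every column has length
$6$. By (S), $L(\lambda)$ is negligible unless some length $k<6$ is repeated.

Suppose that $k$ is repeated. Comparison of highest weights shows that
$L(\lambda)$ occurs in $\bigotimes_j\Lambda^{c_j}$ with one pair
$\Lambda^k\otimes\Lambda^k$ replaced by the Frobenius twist of $\Lambda^k$. On $G$
we may drop the twist and all factors $\Lambda^6$, leaving at most three exterior
powers. By \eqref{bounds}, three remain only for the columns $(5,5,2,1)$ and
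$(5,5,3,1)$. Two with $a+b=6$ remain only for $(6,5,1,1)$. In view of
\eqref{small}, the only case left is
\[
m=13,\qquad\lambda=(4,2,2,2,2,1).
\]

\emph{The remaining weight space.} Here
$T_\lambda=\Tor_1^{\A}(\F,\Lambda^4U\otimes M)_{36}$, where
$M=U\otimes Y^{\otimes4}$ begins in degree $13$. Write monomials of $M$ with the
exponent from $U$ first, again omitting threes. For any $\A$-module $N$ we have
$\Tor_1^{\A}(\F,N)=\ker(\A^{>0}\otimes_{\A}N\to N)$.

The first two basis elements of $\Lambda^4U$ are $x^{15}$ and
$x^{23}=Sq^8x^{15}$. Thus an element of $T_\lambda$ has the form
$\sum_{r=1,2,4,8}Sq^r\otimes x^{15}f_r$, with $f_r\in M_{21-r}$. The coefficient
of $x^{23}$ in its image gives $f_8=0$, and then
\begin{equation}\label{relation}
Sq^1f_1+Sq^2f_2+Sq^4f_4=0 .
\end{equation}
We change the representative using the Adem relations
\[
Sq^2Sq^2=Sq^1Sq^2Sq^1,\quad Sq^4Sq^1=Sq^1Sq^4+Sq^2Sq^3,\quad
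Sq^4Sq^4\in Sq^1\A+Sq^2\A .
\]

First we remove $f_4$. The space $M_{17}$ has basis $(1;5_i5_j)$ and
$(2;6_i)=Sq^1(1;6_i)$, so we may assume $f_4=\sum c_{ij}(1;5_i5_j)$. The
coefficient of $(1;9_i5_j)$ in \eqref{relation} shows that $c_{ij}$ is the
coefficient of $(1;9_i)$ in $f_2$, for every $j\ne i$. So all the $c_{ij}$ are
equal. Their common multiple $\sum(1;5_i5_j)$ is $Sq^4$ of the bottom class,
modulo $Sq^1M$. Hence we may take $f_4=0$.

Next we remove $f_2$. Applying $Sq^1$ to \eqref{relation} gives $Sq^3f_2=0$. By
the preceding comparison, no $(1;9_i)$ occurs in $f_2$. Therefore
\[
f_2\in U_0\otimes J^{\otimes4},\qquad
U_0=\langle x,x^2,x^4\rangle,\qquad J=\langle x^3,x^5,x^6\rangle .
\]
These are modules over the eight-dimensional algebra $\A(1)$ generated by $Sq^1$
and $Sq^2$. The module $U_0\otimes J$ is the sum of a free module on
$x\otimes x^3$ and a trivial module on
$\iota=x\otimes x^6+x^2\otimes x^5+x^4\otimes x^3$. So
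$U_0\otimes J^{\otimes4}$ is the sum of a free module and
$\iota\otimes J^{\otimes3}$.

On a free $\A(1)$-module, $\ker Sq^3=\operatorname{im}Sq^2$. The degree-$19$ part
of $\iota\otimes J^{\otimes3}$ has basis $\iota\otimes(6_i)$, and
$Sq^3(6_i)=\sum_{j\ne i}(6_i6_j)$. The kernel of $Sq^3$ there is spanned by
$Sq^3g$, where $g=\iota\otimes x^3\otimes x^3\otimes x^3$. Since $Sq^1g=0$, the
first two Adem relations let us take $f_2=0$.

Now $f_1$ matters only through its $Sq^1$-homology class. The $Sq^1$-homology of
$U$ has basis $x^4,x^8,\ldots$, and that of $Y$ has basis $x^3,x^{12},\ldots$. By
the K\"unneth formula, $T_\lambda$ is spanned by the class of
\[
Sq^1\otimes x_1^{15}x_2^3x_3^3x_4^3x_5^3x_6^8 .
\]

Let $H$ be the summand of the $Sq^1$-homology of $\Lambda^{13}(V\otimes U)$ in
which the digits $1,2,4,8$ occur $5,5,1,2$ times. It has a basis of those monomials
whose exponents are all $0$ or $3$ modulo $4$. Its character is thus that of
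$(\Lambda^5)^{(1)}\otimes\Lambda^1\otimes\Lambda^2$, where $(1)$ denotes the
Frobenius twist. By \eqref{small}, $H$ is negligible. The image of the
$GL_6$-linear map $H\to T$, $f\mapsto Sq^1\otimes f$, contains $T_\lambda$. The
cokernel therefore has no factor $L(\lambda)$, and is negligible too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}(a)]
Invariance is Proposition~\ref{inv}. Consider the exact sequence of $G$-modules
\[
\Tor_1^{\A}(\F,P_6/F_{12})_{36}\longrightarrow
(\F\otimes_{\A}F_{12})_{36}\longrightarrow(QP_6)_{36}.
\]
By Proposition~\ref{functional}, the submodule generated by $\eta$ in the middle
term has a trivial quotient of dimension one. If $\eta$ were hit, this submodule
would lie in the image of the first term. That contradicts
Proposition~\ref{tor}.
\end{proof}

\section{Detection of $t$ by the sixth transfer}\label{s5}

We construct a primitive $u$ in five variables, extend it to a primitive $p$ in
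six, and evaluate the transfer after multiplying by $h_1$.

In this section, $(e_1,\ldots,e_q)$ means $a_1^{(e_1)}\cdots a_q^{(e_q)}$, and
juxtaposition means concatenation. Square brackets denote the sum over all
distinct permutations, and angle brackets the sum over the three cyclic ones.
Put $\partial y=y\,Sq+y$, so that
$\partial(yz)=(\partial y)z+y(\partial z)+(\partial y)(\partial z)$.
Formula \eqref{dual} gives the following values.
\[
\begin{array}{ll}
\toprule
\text{Class}&\partial\\
\midrule
A_{14}=(7,7)&0\\
A_{16}=(7,9)+(11,5)+(13,3)&A_{14}\\
A_{17}=(7,10)+(11,6)+(14,3)&A_{16}+A_{14}\\
A_{18}=(7,11)&A_{14}\\
A_{18}'=(7,11)+(11,7)&0\\
A_{19}=(7,12)+(13,6)+(14,5)&A_{18}+A_{17}+A_{14}\\
A_{22}=(7,15)+(11,11)+(15,7)&A_{18}'+A_{14}\\
A_{24}=(7,17)+(11,13)+(15,9)+(19,5)+(21,3)&A_{22}+A_{18}'+A_{16}+A_{14}\\
\midrule
B_9=(3,3,3)&0\\
B_{13}=[3,5,5]+[3,3,7]&B_9\\
B_{14}=[3,5,6]&0\\
B_{15}'=(5,5,5)+[3,3,9]&B_{13}+B_9\\
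B_{15}=B_{15}'+[3,6,6]+\langle7,5,3\rangle&B_{14}\\
B_{17}=[5,6,6]+[3,3,11]+\langle9,5,3\rangle&B_{15}+B_9\\
\bottomrule
\end{array}
\]
Define
\begin{align*}
u&=A_{17}B_{14}+A_{16}B_{15}+A_{14}B_{17}+A_{18}'B_{13}+A_{22}B_9,\\
u'&=A_{19}B_{14}+A_{18}B_{15}+A_{16}B_{17}+A_{18}'B_{15}'+A_{24}B_9 .
\end{align*}
The table gives $\partial u=0$ and $\partial u'=u$. Since $\partial(5)=(3)$ and
$\partial(3)=0$, the class
\begin{equation}\label{pdef}
p=(5)\,u+(3)\,u'\in H_{36}(BV_6)
\end{equation}
is primitive.

\begin{lem}\label{n}
The class $Tr_5[u]$ is $n$ or $n+h_0^4h_5$.
\end{lem}

\begin{proof}
By Singer's definition, $Tr_5[u]$ is obtained by applying $u$ to the fivefold
cross product of the class of the extension
$0\to P_1\to x^{-1}P_1\to\Sigma^{-1}\F\to0$. The dual Steenrod algebra coacts on
$x$ by $\xi(x)=\sum_i\xi_ix^{2^i}$. A cobar cocycle for this extension is
$\sum_{e\ge0}[\tau_e]x^e$, where
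\[
\sum_{e\ge-1}\tau_ex^e=\xi(x)^{-1}
=x^{-1}\prod_{j\ge0}\Bigl(1+\sum_{i\ge1}\xi_i^{2^j}x^{2^j(2^i-1)}\Bigr).
\]
Use the May filtration in which $\xi_i^{2^j}$ has weight $2i-1$, so that
$E_1=\F[h_{ij}]$ \cite[Section 3.2]{Ravenel}. The functional $u$ factors through
the fifth tensor power of the quotient of $P_1$ with the exponents below.
\[
\begin{array}{c|cccccccccc}
e&3&7&15&5&11&6&13&9&10&14\\ \hline
z(e)&0&0&0&1&1&2&2&2&3&3\\
\bar\tau_e&h_{12}&h_{13}&h_{14}&h_{21}&h_{22}&h_{30}&h_{31}&0&0&h_{40}
\end{array}
\]
The product formula shows that $\tau_e$ has weight at most $2z(e)+1$, and that its
part of this weight represents $\bar\tau_e$. For listed exponents $e<e'$, expanding
$\xi(x)^e$ shows that a nonzero coefficient of $x^{e'}$ has weight less than
$2z(e')-2z(e)$. Consequently, the coefficient of $x_1^{e_1}\cdots x_5^{e_5}$ in
the cross product is $[\tau_{e_1}|\cdots|\tau_{e_5}]$, modulo weights below
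$5+2\sum z(e_i)$.

Every term of $u$ has $\sum z(e_i)\le6$. Equality holds exactly for the terms of
$A_{17}B_{14}+A_{16}[3,6,6]$. The six permutations in $B_{14}$ cancel in the
commutative ring $E_1$. The remaining leading term is
$3(h_{22}h_{21}+h_{31}h_{12})h_{12}h_{30}^2$. Now apply (E).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}(b)]
The exponent of $x_1$ in each term of $\eta$ is either $1$ or even. In $p$, the
first exponent is $3$ or $5$. Hence $\langle p,\eta\rangle=0$.

Consider the primitive $(1)\,p=(1,5)\,u+(1,3)\,u'$ in seven variables. Call its
first two homology generators $b,a$, and put $c=a+b$. Summing $(1,k)$ over the
subgroup of order three in $GL(2)$ gives, for odd $k$,
\[
ba^{(k)}+ac^{(k)}+cb^{(k)}=ab\bigl(a^{(k-1)}+b^{(k-1)}+c^{(k-1)}\bigr).
\]
This is $0$ for $k=3$ and $(3,3)$ for $k=5$. Since three is odd, $(1)\,p$ and
$(3,3)\,u$ have the same class in the $GL(7)$-coinvariants. The transfer is
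multiplicative, $Tr_1[(2^j-1)]=h_j$, and $h_0^4h_2^2=0$. By Lemma~\ref{n} and (E),
\[
h_1\,Tr_6[p]=h_2^2\,Tr_5[u]=h_2^2n\ne0 .
\]
Thus $Tr_6[p]$ is nonzero, and equals $t$.
\end{proof}

This proves Theorem~\ref{explicit}, and with it Theorem~\ref{main} and
Corollary~\ref{false}.

\appendix
\section{Complete verification for the functional $\rho$}\label{app}

We evaluate $\rho(Sq^rf)$ for all monomials $f\in Y^{\otimes6}$ of degree $36-r$,
in the notation of Section~\ref{s3}. The following rules come directly from the
definitions.
\begin{itemize}
\item $\gamma_{ij}+\gamma_{kl}=1$.
\item Exchanging the two inner arguments of $\beta$ changes it by $1$.
\item Exchanging an outer argument $y$ with an inner argument $y'$ changes
$\beta$ by $1+\gamma_{yy'}$.
\end{itemize}
In particular, $\sum_j\rho(5_j10_k12_l)=s_{kl}=s_{lk}$.

The functional $\rho$ is supported on monomials with exactly four odd exponents.
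Squares never increase the number of odd exponents, so both $\rho(Sq^rf)$ and the
value prescribed by \eqref{error} vanish if $f$ has at most three. The next table
lists all $f$ with four or five odd exponents. There are none for $r=16$.
\[
\begin{array}{cllc}
\toprule
r&f&\rho(Sq^rf)&\text{Value}\\
\midrule
1&(20)&0&0\\
 &(5,5,5,5,12)&4&0\\
 &(5_j9_k12_l)&2\sum_i\beta(i,j,k,l)&0\\
 &(5,18),\ (6,17)&1&1\\
 &(5,5,5,5,5,10)&5&1\\
 &(5,5,5,5,6,9)&1&1\\
 &(5_i5_j9_k10_l)&(1+\gamma_{ij})+\gamma_{ij}&1\\
 &(5_i6_j9_k9_l)&(1+\gamma_{kl})+\gamma_{kl}&1\\
\midrule
2&(5,5,6,6,9)&0&0\\
 &(5,5,5,6,10),\ (5,5,6,12)&1+1&0\\
 &(6_j9_k10_l)&2\sum_i\beta(i,j,k,l)&0\\
 &(5_j10_k10_l)&\sum_i\bigl(\gamma_{ij}+(1+\gamma_{kl})\bigr)&0\\
 &(10_k12_l)&2s_{kl}&0\\
\midrule
4&(5,5,5,5,6,6)&2&0\\
 &(5_i6_j9_k6_l)&\gamma_{ik}+(1+\gamma_{jl})&0\\
 &(5_i6_j5_k10_l)&\gamma_{ik}+(1+\gamma_{ik})+1+2&0\\
 &(6_j5_k12_l)&3+3&0\\
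 &(10_k10_l)&4s_{kl}&0\\
\midrule
8&(5_i6_j5_k6_l)&2\gamma_{ik}+2(1+\gamma_{jl})+2+4&0\\
 &(6_k10_l)&1+1+4+4s_{kl}&0\\
\bottomrule
\end{array}
\]
Every value agrees with \eqref{error}.

Finally, suppose that all six exponents $e_i$ of $f$ are odd, so that
$r\in\{2,4,8,16\}$. A term of $Sq^rf$ with four odd exponents arises in two steps.
First, double the higher digit of some of the exponents, reaching a monomial $f'$
of degree $34$. Then add $1$ to two exponents of $f'$ that differ from $3$.

There are three types of $f'$, namely $(5,17)$, $(5,5,5,5,5,9)$ and
$(5_i5_j9_k9_l)$. The sums of $\rho$ over the second step are, respectively,
\[
1,\qquad 5,\qquad \gamma_{ij}+\gamma_{kl}+2(1+\gamma_{ij}),
\]
and each equals $1$. Hence $\rho(Sq^rf)$ is the number of choices in the first
step. Modulo $2$, this is the coefficient of $y^{r-2}$ in
$\prod_i(1+y^{e_i-1})=(1+y)^{30-r}$. The numbers $\binom{28}0$, $\binom{26}2$,
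$\binom{22}6$ and $\binom{14}{14}$ are all odd, as \eqref{error} requires.

\end{document}
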